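\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
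\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tw}{\langle e\rangle}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\title{Asymptotic syzygies of varieties in weighted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the asymptotic syzygy theorems of Ein--Lazarsfeld and Park for projective varieties in weighted projective space, with no restriction on the weights, the singularities, or the characteristic. Outside of certain transitional ranges, the largest degree of an $i^{\rm th}$ syzygy is exactly the sum of the $i+q$ largest weights, where $q$ is determined by the order of magnitude of $i$. In particular, the weighted $N_p$-conditions of Brown--Erman hold in every dimension, including for all high Veronese subrings of a graded domain.
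\end{abstract}

\maketitle

\section{Introduction}

The syzygies of a very positive embedding in projective space are described by the following theorem. Its first part is due to Ein--Lazarsfeld and its second part to Park.

\begin{thm}[\cite{EL12,Par22}]\label{thm:classical}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $L=P\otimes A^e$, where $A$ is ample and $P$ is any line bundle. Let $\beta_{i,j}$ be the Betti numbers of the section ring of $L$. There are constants $c,C>0$ such that, for $1\le q\le n$ and $e\gg0$:
\begin{enumerate}
\item $\beta_{i,i+q}\ne0$ for $Ce^{q-1}\le i\le h^0(X,L)-Ce^{n-1}$;
\item $\beta_{i,j}=0$ for $j>i+q$ and $i\le ce^q$.
\end{enumerate}
\end{thm}

The case $q=1$ of (2) is the $N_p$-condition, which goes back to Mumford \cite{Mum70} and Green \cite{Gre84}; see \cite{EL93} for effective bounds. The theorem as a whole says that the Betti table gains a new row each time $i$ passes a power of $e$. See \cite{EEL16,Par23} for refinements.

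Brown and Erman \cite{BE25} began the corresponding study in weighted projective space. Let $S=\Sym(W)$ be a positively graded polynomial ring, and write $w^i$ for the sum of the $i$ largest degrees of its variables. A subvariety of $\PP(W)$ with coordinate ring $R$ is \defi{normally generated} if $H^1_\m(R)=0$. It satisfies the \defi{weighted $N_p$-condition} if, in addition, its $i^{\rm th}$ syzygies have degree at most $w^{i+1}$ for $1\le i\le p$. Brown and Erman proved this condition for curves embedded by what they call log complete series, which involve two distinct weights. They asked whether Mumford's theorem, the $N_p$-conditions, and the two halves of Theorem~\ref{thm:classical} have weighted analogues in higher dimension \cite[\S7.1]{BE25}.

So far these questions have been studied in special families. The closest work to ours is that of Martinova \cite{Mar25}, who proved an analogue of Theorem~\ref{thm:classical}(1), with explicit ranges, for Veronese embeddings of $\PP(1^n,2)$. Banks--Cobb--Sayrafi \cite{BCS26} treat section rings of pointed curves, and \cite{CFH26} treats Veronese subrings of weighted polynomial rings in two variables. In the other direction, Bruce \cite{Bru26} showed that high Veronese subrings of weighted polynomial rings need not be nonstandard Koszul. So the classical picture does not carry over intact.

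Two features of the general problem are absent from Theorem~\ref{thm:classical}. The number of rows of the Betti table can grow like a power of $e$, and the sections of a given degree have base loci of various dimensions. The following definition records these base loci.

\begin{defn}\label{defn:weighting}
A \defi{weighting} on a variety $X$ is a graded $\cO_X$-subalgebra $\cA=\bigoplus_{j\in\ZZ}\cA_j$ of $\kk(X)[t^{\pm1}]$ such that $\cA_0=\cO_X$, each $\cA_j$ is a nonzero coherent sheaf, and for some $\ell\ge1$ every stalk of $\cA$ contains a unit of degree $\ell$. The \defi{order} $r(x)$ of a point $x\in X$ is the least positive degree of a homogeneous unit in $\cA_x$.
\end{defn}

\begin{setup}\label{setup}
Let $X$ be a projective variety of dimension $n\ge1$ over an algebraically closed field $\kk$, with a very ample line bundle $\cO(1)$ and a weighting $\cA$. For $e\gg0$, set
\[
R=\bigoplus_{j\ge0}H^0(X,\cA_j(ej)).
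\]
We will see that $R$ is finitely generated and that $\Proj R=X$. Let $W$ be the span of a minimal set of homogeneous generators, so that $X\subseteq\PP(W)$, and let $S=\Sym(W)$. Write $\beta_{i,j}=\dim\Tor_i^S(R,\kk)_j$ and $t_i=\max\{j:\beta_{i,j}\ne0\}$. For $0\le q\le n$, let $d_q$ be the largest integer such that the points of order at least $d_q$ form a set of dimension at least $q$.
\end{setup}

This setup includes log complete series, section rings of $\mathbb Q$-divisors and of line bundles on stacks, and the high Veronese subrings of any graded domain; see \S\ref{sec:examples}. Our main result computes the bottom edge of the Betti table.

\begin{thm}\label{thm:main}
With Setup~\ref{setup}, there is a constant $C$ such that, for $e\gg0$:
\begin{enumerate}
\item $t_i=w^{i+q}$ whenever $1\le q<n$ and $Ce^{q-1}\le i\le(e/2n)^q$;
\item $t_i=w^{i+n}$ whenever $Ce^{n-1}\le i\le\dim W-C$.
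\end{enumerate}
\end{thm}

Thus the edge of the Betti table is a copy of the edge of the Koszul complex, and its offset increases by one each time $i$ passes a power of $e$. The proof shows that in the $q^{\rm th}$ range
\begin{equation}\label{eqn:slope}
t_i=(i+q)\,d_q+\sum_{\deg y>d_q}(\deg y-d_q),
\end{equation}
where $y$ runs over the variables. So the slopes of the edge are the orders $d_1\ge\cdots\ge d_n=1$.

Theorem~\ref{thm:main} combines weighted forms of the two halves of Theorem~\ref{thm:classical}. The first is a vanishing theorem.

\begin{thm}\label{thm:vanishing}
With Setup~\ref{setup} and $e\gg0$, the ring $R$ is generated in degrees at most $d_0$, and $X\subseteq\PP(W)$ is normally generated. Moreover:
\begin{enumerate}
\item $t_i\le w^{i+q}$ whenever $1\le q\le n$ and $i\le(e/2n)^q$;
\item $t_i\le w^{i+n}$ whenever $i\le\dim W-n-1-h^n(X,\cO_X)$.
\end{enumerate}
\end{thm}

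The second says that almost every sum of $i+q$ weights is the degree of an $i^{\rm th}$ syzygy.

\begin{thm}\label{thm:nonvanishing}
With Setup~\ref{setup}, there is a constant $C$ with the following property. For $1\le q\le n$ and $e\gg0$, there are disjoint sets $G^+$ and $G^-$ of variables, with $|G^+|\le Ce^{q-1}$ and $|G^-|\le Ce^{n-q}$, such that $\beta_{i,j}\ne0$ whenever $j$ is the sum of the degrees of a set of $i+q$ variables that contains $G^+$ and is disjoint from $G^-$.
\end{thm}

Taking $q=1$ in Theorem~\ref{thm:vanishing} gives the theorems of Mumford and Green for arbitrary weights.

\begin{cor}\label{cor:Np}
With Setup~\ref{setup} and $e\gg0$, the embedding $X\subseteq\PP(W)$ satisfies the weighted $N_p$-condition for $p\le e/2n$. If $n\ge2$, then it fails this condition for $p\ge Ce$, for some constant $C$.
\end{cor}

\begin{cor}\label{cor:veronese}
Let $T$ be a finitely generated, positively graded domain with $T_0=\kk$ and $\dim T\ge2$, whose generators have degrees with greatest common divisor $1$. There is a constant $c>0$ such that, for every $m\gg0$, the Veronese subring $T^{(m)}$ satisfies the weighted $N_p$-condition for $p\le cm$. In particular, its ideal of relations is generated in degrees at most the sum of the two largest degrees of its minimal generators.
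\end{cor}

No divisibility is imposed on $m$ here. When $m$ is sufficiently divisible, $T^{(m)}$ is standard graded and the statement is classical.

When only the weights $1$ and $2$ occur, we can say exactly which entries are nonzero in almost every column.

\begin{cor}\label{cor:two}
With Setup~\ref{setup}, assume $d_0\le2$. There is a constant $C$ such that, for $e\gg0$ and $Ce^{n-1}\le i\le\dim W-Ce^{n-1}$,
\[
\beta_{i,j}\ne0\iff i+1\le j\le i+n+\dim W_2.
\]
\end{cor}

These results answer the questions of \cite[\S7.1]{BE25} in asymptotic form. They are not effective: we do not bound how large $e$ must be. In particular, we prove neither adjoint-type bounds as in \cite{EL93} nor the explicit degree bound for curves in \cite{BE25}. We also do not determine $t_i$ between the ranges of Theorem~\ref{thm:main}.

The main idea in the proof of Theorem~\ref{thm:vanishing} is to use a different weighted series for each $q$. We adjoin to $W$ a space of redundant generators of degree at most $d_q$. This series has base points, but only in dimension less than $q$, where $H^q$ cannot detect them. Its Koszul complex is filtered by kernel bundles pulled back from $\PP^n$, tensored with one complex that does not depend on $e$. We control the kernel bundles by Park's method \cite{Par22}; the idea of reducing to projective spaces is due to Raicu \cite{Rai16}. For Theorem~\ref{thm:nonvanishing} we write down determinantal Koszul cycles. They are a weighted version of the classes of Green--Lazarsfeld \cite[Appendix]{Gre84} and Ein--Lazarsfeld \cite{EL12}.

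The paper is organized as follows. We give examples in \S\ref{sec:examples} and count generators in \S\ref{sec:weightings}. The central technical result is in \S\ref{sec:koszul}, and we deduce Theorem~\ref{thm:vanishing} in \S\ref{sec:vanishing}. In \S\ref{sec:nonvanishing} we construct syzygies and prove the remaining results. We close with some questions in \S\ref{sec:questions}.

\subsection*{Notation}
Varieties are integral, and $\kk$ has arbitrary characteristic. Constants, and the lower bound implicit in ``$e\gg0$'', may depend on any data chosen independently of $e$. A quantity that is $O(e^m)$ with $m<0$ is understood to be zero for $e\gg0$, and $\dim\emptyset=-\infty$. We write $R_+=\bigoplus_{j\ge1}R_j$, and $w_i$ for the sum of the $i$ smallest degrees of the variables. Given a graded vector space $V$ with a degree-preserving map to $R$, and an $R$-module $N$, we write $K(V;N)=\bigwedge V\otimes N$ for the Koszul complex and $H_i(V;N)$ for its homology.

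\section{Examples}\label{sec:examples}

The weighting $\cA_j=P^j$, for a line bundle $P$, gives the setting of Theorem~\ref{thm:classical}. Here are the weighted examples that motivate Setup~\ref{setup}.

\begin{example}\label{ex:veronese}
Let $T$ be as in Corollary~\ref{cor:veronese}, and let $X=\Proj T$. Choose a common multiple $\ell$ of the degrees of the generators such that $\cO(1):=\widetilde{T(\ell)}$ is very ample. For $0\le a<\ell$, the sheaves $\cA_j=\widetilde{T(aj)}$ form a weighting, and $\cA_j(ej)=\widetilde{T(mj)}$ with $m=a+e\ell$. Since $T_u=H^0(X,\widetilde{T(u)})$ for $u\gg0$, we have $R=T^{(m)}$ for $e\gg0$. So finitely many weightings account for all high Veronese subrings of $T$.

If $\rho(x)$ is the greatest common divisor of the degrees of the homogeneous elements of $T$ that do not vanish at $x$, then $r(x)=\rho(x)/\gcd(\rho(x),m)$. For instance, let $X=\PP(1,2,4,8)$ and let $m$ be odd. Then $(d_0,d_1,d_2,d_3)=(8,4,2,1)$. By \eqref{eqn:slope}, the function $i\mapsto t_i$ has slope $4$ in the first range of Theorem~\ref{thm:main}, slope $2$ in the second, and slope $1$ in the third.
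\end{example}

\begin{example}
Let $X=\PP(1,1,2)$ and $m=5$. The ring $T^{(5)}$ has twelve generators of degree $1$ and one of degree $2$, so $w^i=i+1$. Its Betti table, computed in \cite{Mar25}, is
\[
\begin{array}{r|ccccccccccc}
&0&1&2&3&4&5&6&7&8&9&10\\ \hline
0&1&.&.&.&.&.&.&.&.&.&.\\
1&.&43&222&558&840&798&468&147&8&.&.\\
2&.&10&88&342&768&1092&1008&588&201&20&1\\
3&.&.&.&.&.&.&.&.&.&9&2
\end{array}
\]
Although $m$ is small, both regimes are visible: $t_i=w^{i+1}$ for $1\le i\le8$, and $t_i=w^{i+2}$ for $i=9,10$.

For $\PP(1^n,2)$ and large odd $m$, Theorem~\ref{thm:main} shows that row $q+2$ begins at a column of order $m^q$, for $1\le q<n$. This is the order of magnitude predicted by a conjecture of Erman--Martinova stated in \cite{Mar25}.
\end{example}

\begin{example}
Let $D\ne0$ be an effective Cartier divisor, $P$ a line bundle, and $d\ge2$. Set $\cA_j=P^j(-j'D)$, where $0\le j'<d$ is the residue of $j$ modulo $d$. This is a weighting, with order $d$ on $D$ and order $1$ elsewhere. Put $L=P(e)$. By Lemma~\ref{lem:count} below, $W_1=H^0(X,L(-D))$, the space $W_d$ is a complement to the image of $\Sym^dW_1$ in $H^0(X,L^d)$, and there are no other generators. This is the log complete series of type $(D,d)$ of \cite{BE25}. In the ranges of Theorem~\ref{thm:main} we get
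\[
t_i=(i+q)d\quad(q<n),\qquad t_i=i+n+(d-1)\dim W_d\quad(q=n).
\]
For a smooth curve of genus $g$, the range $i\le\dim W-g-2$ in Theorem~\ref{thm:vanishing}(2) is the one found in \cite{BE25}.
\end{example}

\begin{example}
If $X$ is normal and $\Delta$ is a $\mathbb Q$-Cartier $\mathbb Q$-divisor, then $\cA_j=\cO(\lfloor j\Delta\rfloor)$ is a weighting. Similarly, let $\nu\colon\mathcal X\to X$ be the coarse space of an integral tame Deligne--Mumford stack with trivial generic stabilizer, and let $P$ be a line bundle on $\mathcal X$. Then $\cA_j=\nu_*P^j$ is a weighting, and $R$ is the section ring of $P\otimes\nu^*\cO(e)$. Here $r(x)$ is the order of the character by which the stabilizer of $x$ acts on $P$.
\end{example}

\section{Weightings and their generators}\label{sec:weightings}

We use Setup~\ref{setup} from now on.

\subsection{Orders and twists}
The degrees of the homogeneous units of $\cA_x$ form the group $r(x)\ZZ$. A unit at $x$ is a unit near $x$, so the sets
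\[
Z_j=\{x\in X: r(x)\ge j\}
\]
are closed. The generic point has order $1$, so $d_n=1$. By definition, $\dim Z_{d_q}\ge q>\dim Z_{d_q+1}$. Hence there is a subvariety of dimension $q$ whose generic point has order exactly $d_q$.

By an $\cA$-module we mean a graded $\cA$-module whose components are coherent. The sheaf $\cA_\ell$ is a line bundle, locally generated by a unit, so $\cF_{j+\ell}\cong\cF_j\otimes\cA_\ell$ for every $\cA$-module $\cF$. For any graded sheaf $\cF$ we write $\cF\tw=\bigoplus_j\cF_j(ej)$. This operation is exact and compatible with tensor products.

\begin{lemma}\label{lem:regular}
Let $\cF$ be an $\cA$-module. There is an integer $e_0$ such that $\cF_j(ej)$ is $(e_0-e)$-regular for all $j\ge1$ and $e\ge e_0$.
\end{lemma}

\begin{proof}
Choose $e_1\ge0$ so that $N=\cA_\ell(e_1\ell)$ is ample. Write $j=j'+u\ell$ with $1\le j'\le\ell$ and $u\ge0$. For $e\ge e_1$, we have $\cF_j(ej)\cong\cF_{j'}\otimes N^u\otimes\cO(v)$ with $v=ej'+u\ell(e-e_1)\ge e$. By Fujita's vanishing theorem \cite[1.4.35--36]{Laz04}, there is $v_0$ such that $\cF_{j'}\otimes N^u(v)$ has no higher cohomology for all $1\le j'\le\ell$, $u\ge0$, and $v\ge v_0$. Take $e_0=\max\{e_1,v_0+n\}$.
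\end{proof}

In particular, for $e\gg0$, every $\cA_j(ej)$ with $j\ge1$ is globally generated and has no higher cohomology.

\subsection{Counting generators}

\begin{lemma}\label{lem:count}
Let $\cI\subseteq\cA$ be a homogeneous ideal, and set $I=\bigoplus_{j\ge1}H^0(X,\cI_j(ej))$. Fix $j\ge1$, and let
\[
\cC_j=\cA_j\Big/\Big(\cI_j+\sum_{0<a<j}\cA_a\cA_{j-a}\Big).
\]
For $e\gg0$, we have $(R_+/(R_+^2+I))_j\cong H^0(X,\cC_j(ej))$. This space has dimension $O(e^m)$, where $m=\dim(Z_j\cap V(\cI_0))$.
\end{lemma}

\begin{proof}
The sheaf $\cC_j$ is the cokernel of $\cI_j\oplus\bigoplus_a\cA_a\otimes\cA_{j-a}\to\cA_j$. By Serre vanishing, this presentation stays right exact on global sections after twisting by $\cO(ej)$ for $e\gg0$. The maps $R_a\otimes R_{j-a}\to H^0(X,(\cA_a\otimes\cA_{j-a})(ej))$ are surjective for $e\gg0$, as one sees by writing both sheaves as quotients of sums of line bundles on the ambient projective space. This gives the isomorphism.

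The sheaf $\cC_j$ is killed by $\cI_0$. If $r(x)<j$, and $u\in\cA_x$ is a unit of degree $r(x)$, then $\cA_j=u\cA_{j-r(x)}$ near $x$, so $\cC_j$ vanishes at $x$. Thus $\cC_j$ is supported on $Z_j\cap V(\cI_0)$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $Y'\subseteq X$ be a subvariety of dimension $q\ge1$ whose generic point has order $d$.
\begin{enumerate}
\item There is a graded quotient algebra $\cA'$ of $\cA$ with $\cA'_0=\cO_{Y'}$ such that $\cA'_j$ is a torsion-free sheaf of rank one on $Y'$ if $d\mid j$, and is zero otherwise.
\item Fix $a\ge0$ and a section $f\in H^0(X,\cO(a))$ that does not vanish identically on $Y'$. For $e\gg0$, the image of $f\cdot H^0(X,\cA_d(ed-a))$ in $(R_+/R_+^2)_d$ has dimension at least $(e/2n)^q+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of $Y'$, and let $u\in\cA_\eta$ be a unit of degree $d$. The quotient of $\cA_\eta$ by its homogeneous nonunits is $\kk(Y')[u^{\pm1}]$. View this as a constant sheaf on $Y'$, and let $\cA'$ be the image of $\cA$ in it. This proves (1).

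Since $\cA'_j=0$ for $0<j<d$, the map $R_d\to H^0(X,\cA'_d(ed))$ kills $(R_+^2)_d$. For $e\gg0$, it sends the space in (2) onto $f\cdot H^0(X,\cA'_d(ed-a))$. Multiplication by $f$ is injective on $\cA'_d$, so this image has dimension at least $e^q/q!-O(e^{q-1})$. Finally, $q!\le n^q$.
\end{proof}

Take $\cI=0$ in Lemma~\ref{lem:count} and $f=1$ in Lemma~\ref{lem:many}. For $1\le q\le n$, $e\gg0$, and fixed $j$, we obtain
\begin{equation}\label{eqn:counts}
\dim W_{d_q}\ge(e/2n)^q+q,\qquad \dim W_j=O(e^{q-1})\ \text{ if }j>d_q.
\end{equation}

\section{Koszul complexes with base points}\label{sec:koszul}

\subsection{Kernel bundles on projective space}
For $t\ge1$, set $V_t=H^0(\PP^n,\cO(t))$ and $M_t=\ker(V_t\otimes\cO\to\cO(t))$. The next lemma is a version of Park's vanishing theorem for several kernel bundles at once. The filtration in its proof is the one used in \cite{Par22}, iterated $n$ times.

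\begin{lemma}\label{lem:park}
Let $v\ge n$ and $q\ge1$, and let $\cG$ be a $(-v-n)$-regular coherent sheaf on $\PP^n$. If all $t_\alpha\ge v$ and $\sum_\alpha s_\alpha\le(v/n)^q$, then
\[
H^q\Big(\PP^n,\ \cG\otimes\bigotimes_\alpha\bigwedge^{s_\alpha}M_{t_\alpha}\Big)=0.
\]
\end{lemma}

\begin{proof}
Write $\cM$ for the tensor product of the exterior powers. The sheaf $\cG$ has a resolution whose $l^{\rm th}$ term is a sum of copies of $\cO(v+n-l)$ \cite[1.8.8]{Laz04}. It therefore suffices to show that $H^{q'}(\PP^n,\cM(v'))=0$ for all $q'\ge q$ and $v'\ge v$.

Let $P_k$ be the space of binary forms of degree $k$. Identify $\PP^n$ with the space of lines in $P_n$, and let $\sigma\colon(\PP^1)^n\to\PP^n$ be given by multiplying linear forms. The Segre ring of $(\PP^1)^n$ is Cohen--Macaulay, hence free over the coordinate ring of $\PP^n$, with $1$ as part of a basis. So $\cO$ is a summand of $\sigma_*\cO$, and we may prove the vanishing after pulling back by $\sigma$.

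Let $\lambda_k\subseteq P_1\otimes\cO$ be the tautological line bundle on the $k^{\rm th}$ factor. The subbundles $\cP^k=\lambda_1\cdots\lambda_k\cdot P_{n-k}$ form a flag
\[
P_n\otimes\cO=\cP^0\supset\cP^1\supset\cdots\supset\cP^n=\sigma^*\cO(-1).
\]
Taking determinants shows that $P_{n-k+1}/\lambda_kP_{n-k}\cong\lambda_k^{-(n-k+1)}$. The bundle $\sigma^*M_t$ is the kernel of $\Sym^t(\cP^0)^*\to\Sym^t(\cP^n)^*$, so it has a filtration with quotients
\[
\ker\big(\Sym^t(\cP^{k-1})^*\to\Sym^t(\cP^k)^*\big)=\Sym^{t-1}(\cP^{k-1})^*\otimes(\cP^{k-1}/\cP^k)^*,\qquad 1\le k\le n.
\]
The $k^{\rm th}$ quotient is a sum of copies of $\cO(t,\dots,t,-(n-k+1),0,\dots,0)$, with the negative entry in position $k$. Call this a line bundle of type $k$.

It follows that $\sigma^*\cM(v')$ is filtered by line bundles $\cO(a_1,\dots,a_n)$, each the product of $\cO(v',\dots,v')$ with $\sum s_\alpha$ line bundles of these types. If $u_k$ of the factors have type $k$, then
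\[
a_k\ge v\Big(1+\sum_{k'>k}u_{k'}\Big)-nu_k.
\]
Suppose that such a line bundle has nonzero $H^{q'}$. By the K\"unneth formula, there are $k_1<\cdots<k_q$ with every $a_{k_i}<0$. Then $u_{k_q}>v/n$ and $u_{k_i}>(v/n)u_{k_{i+1}}$ for $i<q$. Hence $\sum s_\alpha\ge u_{k_1}>(v/n)^q$, a contradiction.
\end{proof}

\subsection{The key vanishing}
A \defi{series} is a finite dimensional, positively graded vector space $V$ with a degree-preserving map to $R$, not necessarily injective. It defines a Koszul complex of graded sheaves $\cK(V)=\bigwedge V\otimes\cA\tw$. We call $V$ \defi{base point free} if it generates the unit ideal of $\cA\tw$; in that case $\cK(V)$ is exact. Let $\theta_h(V)$ be the largest degree occurring in $\bigoplus_{a\le h}\bigwedge^aV$.

\begin{lemma}\label{lem:cycles}
Let $e\gg0$, and let $V$ be a base point free series. Let $i\ge0$, $q\ge1$, and $j>\theta_{i+q}(V)$. Write $\cK_\bullet$ for the degree $j$ part of $\cK(V)$, and $\cZ_a\subseteq\cK_a$ for its sheaves of cycles. Then
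\[
H_i(V;R)_j\cong H^q(X,\cZ_{i+q}).
\]
\end{lemma}

\begin{proof}
For $a\le i+q$, the sheaf $\cK_a$ is a sum of sheaves $\cA_m(em)$ with $m\ge1$. So it has no higher cohomology, and its space of sections is $K_a(V;R)_j$. The exact sequences $0\to\cZ_{a+1}\to\cK_{a+1}\to\cZ_a\to0$ give
\[
H_i(V;R)_j\cong H^1(\cZ_{i+1})\cong\cdots\cong H^q(\cZ_{i+q}).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
Fix $q,d\ge1$ with $\dim Z_{d+1}<q$. For $e\gg0$, there is a series $U$, concentrated in degrees at most $d$, such that:
\begin{enumerate}
\item $U$ generates the unit ideal of $\cA\tw$ away from $Z_{d+1}$;
\item if $V$ is any series such that $V\oplus U$ is base point free, then $H_i(V\oplus U;R)_j=0$ for $i\le(e/2n)^q$ and $j>\theta_{i+q}(V\oplus U)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first make some choices that do not depend on $e$. Let $\pi\colon X\to\PP^n$ be a finite morphism with $\pi^*\cO(1)=\cO(1)$. Choose $a\ge0$ and finitely many sections $g_\alpha\in H^0(X,\cA_{j_\alpha}(a))$, with $1\le j_\alpha\le d$, that generate $\cA_1(a)\oplus\cdots\oplus\cA_d(a)$. Let $\cE=\bigoplus_\alpha\cO(-a)$, with the summand indexed by $\alpha$ in degree $j_\alpha$. The $g_\alpha$ define a map $\cE\to\cA$, and hence a Koszul complex of $\cA$-modules
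\[
\cL=\bigwedge\cE\otimes\cA.
\]
At a point of order at most $d$, the image of $\cE$ contains a unit. So the homology of $\cL$ is supported on $Z_{d+1}$. For $k\ge0$, set $\cQ^k=\coker(\cL_{k+2}\to\cL_{k+1})$. Only finitely many of these $\cA$-modules are nonzero.

Now put $t_\alpha=ej_\alpha-a$ and $U=\bigoplus_\alpha V_{t_\alpha}$. We place $V_{t_\alpha}$ in degree $j_\alpha$ and map it to $R$ by multiplication with $g_\alpha$. There is an exact sequence of graded vector bundles
\begin{equation}\label{eqn:M}
0\to\cM\to U\otimes\cO_X\to\cE\tw\to0,\qquad\cM=\bigoplus_\alpha\pi^*M_{t_\alpha},
\end{equation}
and $U\otimes\cO_X\to\cA\tw$ factors through $\cE\tw$. This proves (1).

For (2), set $h=i+q$ and $\cK=\cK(V\oplus U)$. For a complex $\cC$, let $\cC_{>h}$ be the complex $[\cdots\to\cC_{h+2}\to\cC_{h+1}]$, with $\cC_{h+1}$ in cohomological degree $0$. Since $\cK$ is exact, $\cK_{>h}$ is a resolution of the sheaf of cycles in $\cK_h$. By Lemma~\ref{lem:cycles}, we must show that the degree $j$ part of $\cK_{>h}$ has vanishing hypercohomology $\mathbb H^q$.

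Filter $\cK$ by the number of factors from $V$. The quotients are shifts of $\bigwedge^cV\otimes\cK(U)$. Since $\cM$ maps to zero in $\cA\tw$, the exterior power filtration of \eqref{eqn:M} is a filtration of $\cK(U)$ by subcomplexes. Its quotients are shifts of $\bigwedge^s\cM\otimes\cL\tw$. So $\cK_{>h}$ has a finite filtration with quotients
\begin{equation}\label{eqn:pieces}
\bigwedge^cV\otimes\bigwedge^s\cM\otimes(\cL\tw)_{>k},\qquad k=h-c-s.
\end{equation}
It suffices to show that the degree $j$ part of each of these has $\mathbb H^q=0$.

The cohomology sheaves of $\cL_{>k}$ lie in degrees at most $0$. All of them are homology sheaves of $\cL$, except for the sheaf $\cQ^k$ in degree $0$ when $k\ge0$. The homology sheaves of $\cL$ are supported in dimension less than $q$, so they contribute nothing to $\mathbb H^q$. We may thus assume that $k\ge0$, that is, $c+s\le h$, and replace \eqref{eqn:pieces} by
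\[
\bigwedge^cV\otimes\bigwedge^s\cM\otimes\cQ^k\tw.
\]
The bundle $\bigwedge^cV\otimes\bigwedge^s\cM$ lives in degrees at most $\theta_h(V\oplus U)<j$. So the degree $j$ part of this sheaf is a direct sum of sheaves of the form
\[
\cQ^k_m(em)\otimes\bigotimes_\alpha\pi^*\bigwedge^{s_\alpha}M_{t_\alpha},\qquad m\ge1,\quad\sum_\alpha s_\alpha=s\le h.
\]
By Lemma~\ref{lem:regular}, there is $e_0\ge0$ such that every $\pi_*(\cQ^k_m(em))$ with $m\ge1$ is $(e_0-e)$-regular. Put $v=e-e_0-a-n$. These sheaves are then $(-v-n)$-regular, and $t_\alpha\ge v$. For $e\gg0$ we also have $v\ge n$ and $h\le(e/2n)^q+q\le(v/n)^q$. The projection formula and Lemma~\ref{lem:park} now give the vanishing of $H^q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:vanishing}}\label{sec:vanishing}

We will use Green's Linear Syzygy Theorem in the following form; see \cite{Gre99} or \cite[Theorem 7.1]{Eis05}. It holds in every characteristic.

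\begin{thm}[Green]\label{thm:green}
Let $V$, $N_0$, and $N_1$ be finite dimensional vector spaces, and let $V\otimes N_0\to N_1$ be a linear map that kills no nonzero decomposable tensor. If $a=\dim N_0$, then the Koszul differential $\bigwedge^aV\otimes N_0\to\bigwedge^{a-1}V\otimes N_1$ is injective.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
\emph{Generators.} Apply Proposition~\ref{prop:key} with $q=1$ and $d=d_0$. The set $Z_{d+1}$ is empty, so we may take $V=0$. With $i=0$, we get $(R/UR)_j=0$ for $j>d_0$. Hence $R$ is generated in degrees at most $d_0$, and $W$ is finite dimensional. It is base point free, since $\cA_\ell(e\ell)$ is globally generated.

\medskip\noindent
\emph{Normal generation.} The ring $R^{(\ell)}$ is the section ring of the ample line bundle $\cA_\ell(e\ell)$. So $\Proj R=X$, and the sheaf associated to $R(j)$ is $\cA_j(ej)$. Therefore $H^1_\m(R)$ is the cokernel of $R\to\bigoplus_{j\in\ZZ}H^0(X,\cA_j(ej))$. If $j<0$, the $\ell^{\rm th}$ power of a nonzero section of $\cA_j(ej)$ would be a nonzero section of a negative power of an ample line bundle. So there are no such sections, and $H^1_\m(R)=0$.

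\medskip\noindent
\emph{Part (1).} Apply Proposition~\ref{prop:key} with $d=d_q$ and $V=W$. By \eqref{eqn:counts}, at least $i+q$ of the variables have degree $d_q$. Since $U$ lives in degrees at most $d_q$, it follows that $\theta_{i+q}(W\oplus U)=w^{i+q}$. The image of $U$ lies in the ideal $WR$, so a change of basis gives $K(W\oplus U;R)\cong K(W;R)\otimes\bigwedge U$, with zero differential on $\bigwedge U$. Thus $\Tor_i^S(R,\kk)_j=H_i(W;R)_j$ is a summand of $H_i(W\oplus U;R)_j$, which vanishes for $j>w^{i+q}$.

\medskip\noindent
\emph{Part (2).} We reduce to Theorem~\ref{thm:green} by a contraction argument like the one in \cite[\S5]{BE25}. Let $\gamma=h^n(X,\cO_X)$, let $h=i+n$, and let $j>w^h$. We may assume that $\dim W_1>\gamma$. Apply Lemma~\ref{lem:cycles} with $V=W$. Since $H^n$ is right exact,
\begin{equation}\label{eqn:top}
\Tor_i^S(R,\kk)_j\cong\coker\big(H^n(X,\cK_{h+2})\to H^n(X,\cK_{h+1})\big).
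\end{equation}
Let $\omega_X$ be the dualizing sheaf, and define a graded $R$-module $\Omega$ by
\[
\Omega_m=H^n(X,\cA_{-m}(-em))^*=\Hom(\cA_{-m}(-em),\omega_X).
\]
We have $\Omega_m=0$ for $m<0$, and $\dim\Omega_0=\gamma$. The sheaf $\omega_X$ is torsion-free, and a nonzero homogeneous element of $R$ acts invertibly on $\cA\tw$ at the generic point. So every such element acts injectively on $\Omega$.

Set $a=\dim W-h-1$, so that $a\ge\gamma$ by hypothesis. Identifying $\bigwedge^{h+1}W^*$ with a shift of $\bigwedge^aW$, the dual of \eqref{eqn:top} becomes the space of cycles in $K_a(W;\Omega)$ of degree
\[
j'=w^{\dim W}-j<w^{\dim W}-w^h=w_{a+1}.
\]
Suppose that $z$ is a nonzero cycle of this degree, and let $y_0$ be a variable of degree $1$. Write $z=y_0\wedge z'+z''$, where $z'$ and $z''$ do not involve $y_0$. If $z''=0$, then the cycle condition gives $y_0\cdot z'=0$, so $z=0$. Hence $z$ has a nonzero term $y_I\otimes\omega$ in which the exterior monomial $y_I$ does not involve $y_0$.

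We have $\deg y_I\ge w_{a+1}-1\ge j'$ and $\deg\omega\ge0$, so equality holds throughout. Thus $\omega\in\Omega_0$, which forces $\gamma>0$, and $y_I$ is a product of $a$ variables of smallest possible degree other than $y_0$. At least $\gamma$ of these have degree $1$. Keep $\gamma$ such variables, and contract $z$ with the duals of the other $a-\gamma$ variables in $y_I$. Contraction anticommutes with the Koszul differential, so the result is a nonzero cycle in $K_\gamma(W;\Omega)$ of degree $\gamma$. For degree reasons it lies in $\bigwedge^\gamma W_1\otimes\Omega_0$. This contradicts Theorem~\ref{thm:green}.
\end{proof}

\section{Nonvanishing and the proofs of the main results}\label{sec:nonvanishing}

\begin{prop}\label{prop:construct}
Let $Y'\subseteq X$ be a subvariety of dimension $q\ge1$ whose generic point has order $d$. For $e\gg0$, the ring $R$ has a minimal set of homogeneous generators $G^+\sqcup G^0\sqcup G^-$ with the following properties.
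\begin{enumerate}
\item The elements of $G^+$ have degrees divisible by $d$, and $O(e^{\dim(Y'\cap Z_j)-1})$ of them have degree $j$.
\item The set $G^-$ has $O(e^{\dim Z_j-q})$ elements of degree $j$.
\item The set $G^+\cup G^0$ has at least $(e/2n)^q+q$ elements of degree $d$.
\item If $G^+\subseteq G\subseteq G^+\cup G^0$ and $|G|=i+q$, then $\beta_{i,j}\ne0$ for $j=\sum_{y\in G}\deg y$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: choices independent of $e$.} Let $Y\subseteq Y'$ be a general hypersurface section of large degree. It meets each $Y'\cap Z_j$ properly. Set
\[
\widetilde H=H^{q-1}(Y,\cO_Y)\ \text{ if }q\ge2,\qquad\widetilde H=H^0(Y,\cO_Y)/\kk\ \text{ if }q=1.
\]
Then $\widetilde H\ne0$. This is clear for $q=1$. For $q\ge2$ it follows from the ideal sequence of $Y$ in $Y'$, because $h^q(Y',\cO(-v))\to\infty$ as $v\to\infty$.

Choose $a\gg0$ and general sections $f_1,\dots,f_q\in H^0(X,\cO(a))$. They have no common zero on $Y$, and their zero locus meets each $Z_j$ in dimension at most $\dim Z_j-q$. Their Koszul complex on $Y$,
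\[
\cC^\bullet=[\cO_Y\to\cO_Y(a)^{q}\to\cdots\to\cO_Y(qa)],
\]
is therefore exact.

For any exact complex $0\to\cO_Y=\cD^0\to\cD^1\to\cdots$, the sheaf of cocycles in $\cD^1$ is $\cO_Y$. Composing connecting homomorphisms thus gives a map
\[
\delta\colon H^0(Y,\ker(\cD^q\to\cD^{q+1}))\to\widetilde H.
\]
It is natural for chain maps that are the identity on $\cO_Y$. It kills the image of $H^0(\cD^{q-1})$ if $q\ge2$, and the image of the constants if $q=1$. For $\cC^\bullet$, the map $\delta$ is surjective, since the terms $\cC^k$ with $k\ge1$ have no higher cohomology. As $a\gg0$, we may choose $g\in H^0(X,\cO(qa))$ with $\delta(g|_Y)\ne0$.

\medskip\noindent
\emph{Step 2: the generators.} Let $\cA'$ be as in Lemma~\ref{lem:many}, and write $\cB=\cA'\otimes\cO_Y=\cA/\cI$. Then $\cB_0=\cO_Y$. Let $\cJ\subseteq\cA$ be the ideal generated by $f_1,\dots,f_q$, so that $\cI+\cJ=\cA$. Let $I,J\subseteq R_+$ be the corresponding ideals, as in Lemma~\ref{lem:count}, and put $B=R/I$. By Serre vanishing, for $e\gg0$ and $1\le j\le d_0$,
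\[
I_j+J_j=R_j,\qquad J_j=\sum_lf_l\cdot H^0(X,\cA_j(ej-a)).
\]
Recall that $R$ is generated in degrees at most $d_0$. So we can choose homogeneous elements $y_1,\dots,y_m\in J$ that map to a minimal generating set of $B$. Call this set $G^+$. Extend it by a set $G^0\subseteq J$ to a basis of $(J+R_+^2)/R_+^2$, and then by a set $G^-$ to a basis of $R_+/R_+^2$. Number the new generators $y_k$ with $k>m$. After subtracting polynomials in $y_1,\dots,y_m$ from them, we may assume that they lie in $I$. This does not affect the inclusion $G^0\subseteq J$.

The set $G^+$ is a basis of $R_+/(R_+^2+I)$, and $G^-$ is a basis of $R_+/(R_+^2+J)$. So the bounds in (1) and (2) follow from Lemma~\ref{lem:count}. The ring $B$ is concentrated in degrees divisible by $d$, which completes (1). Part (3) is Lemma~\ref{lem:many}(2) with $f=f_1$.

\medskip\noindent
\emph{Step 3: a cycle.} Let $G$ be as in (4), and let $y_G\in\bigwedge^{i+q}W$ be the exterior product of its elements. For $y_k\in G$, write
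\[
y_k=\sum_{l=1}^qf_l\,g_{kl},\qquad g_{kl}\in H^0\big(X,\cA_{\deg y_k}(e\deg y_k-a)\big).
\]
Let $\varepsilon_k\in W^*$ be the dual basis. Put $\phi_l=\sum_{y_k\in G}g_{kl}\,\varepsilon_k$, and define $z$ by contraction:
\[
z=g\cdot(\phi_1\wedge\cdots\wedge\phi_q)\,\lrcorner\,y_G.
\]
The coefficients of $z$ are $\pm g$ times the maximal minors of $(g_{kl})$. The twist by $\cO(qa)$ carried by $g$ cancels the twist by $\cO(-qa)$ carried by the minors. So the coefficients lie in $R$, and $z\in K_i(W;R)_j$.

On exterior products of elements of $G$, the Koszul differential is contraction with $\sum_{y_k\in G}y_k\varepsilon_k=\sum_lf_l\phi_l$. The exterior product of this form with $\phi_1\wedge\cdots\wedge\phi_q$ is zero. Hence $z$ is a cycle.

\medskip\noindent
\emph{Step 4: the cycle is not a boundary.} Let $W^+$ be the span of $G^+$. Contract with $\varepsilon_k$ for each $y_k\in G\setminus G^+$. Then map to $K(W^+;B)$ by sending every generator outside $G^+$ to zero; this is a chain map because those generators lie in $I$. Both operations take boundaries to boundaries. Up to sign, they take $z$ to
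\[
z^+=g\cdot(\phi_1^+\wedge\cdots\wedge\phi_q^+)\,\lrcorner\,y_{G^+},\qquad\phi_l^+=\sum_{k\le m}g_{kl}\,\varepsilon_k.
\]
Identify $\bigwedge^{m-k}W^+$ with $\bigwedge^k(W^+)^*$. The part of $K(W^+;B)$ of degree $\deg y_{G^+}$ becomes the degree $0$ part of $\bigwedge(W^+)^*\otimes B$, with differential given by exterior product with $\phi^+=\sum_{k\le m}y_k\varepsilon_k$. Under this identification, $z^+=\pm g\,\phi_1^+\wedge\cdots\wedge\phi_q^+$.

This complex consists of global sections of the complex of sheaves
\[
\cD^\bullet=\Big(\bigwedge^\bullet(W^+)^*\otimes\cB\tw\Big)_0,\qquad\cD^0=\cO_Y,
\]
and its initial term is $B_0=\kk$. The complex $\cD^\bullet$ is exact, because $y_1,\dots,y_m$ generate the unit ideal of $\cB\tw$. The $\phi_l^+$ define a map $\cO_Y(a)^q\to\cD^1$ that takes $(f_1,\dots,f_q)$ to $\phi^+$. Its exterior powers form a chain map $\cC^\bullet\to\cD^\bullet$ that is the identity on $\cO_Y$ and takes $g$ to $\pm z^+$. By naturality, $\delta(z^+)=\pm\delta(g|_Y)\ne0$. So $z^+$ is not a boundary, and neither is $z$.
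\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Apply Proposition~\ref{prop:construct} to any subvariety of dimension $q$, and sum the bounds in (1) and (2) over $j\le d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Theorem~\ref{thm:vanishing}. For the lower bounds, apply Proposition~\ref{prop:construct} to a subvariety of dimension $q$ whose generic point has order $d_q$. Every element of $G^+$ has degree at least $d_q$. No element of $G^-$ has degree greater than $d_q$, since $\dim Z_{d_q+1}<q$.

Let $G^*$ consist of $G^+$ together with all generators of degree greater than $d_q$. By \eqref{eqn:counts} and Proposition~\ref{prop:construct}(1), we have $|G^*|\le Ce^{q-1}$ for some constant $C$. Let $i$ be in the stated range. We claim that $G^*$ can be enlarged to a set $G$ of size $i+q$ by adding elements of $G^0$ of degree $d_q$. For $q<n$, there are enough of these by Proposition~\ref{prop:construct}(3). For $q=n$, we have $d_n=1$ and $|G^-|=O(1)$, so there are enough once $C\ge|G^-|+n$.

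The set $G$ contains every generator of degree greater than $d_q$, and its other elements have degree $d_q$. So its degrees sum to $w^{i+q}$, and this sum is the right side of \eqref{eqn:slope}. Proposition~\ref{prop:construct}(4) gives $t_i\ge w^{i+q}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:Np} and~\ref{cor:veronese}]
The weighted $N_p$-condition for $p\le e/2n$ is the case $q=1$ of Theorem~\ref{thm:vanishing}. If $n\ge2$, then Theorem~\ref{thm:main} gives $t_i=w^{i+2}>w^{i+1}$ for $i=\lceil Ce\rceil$. Corollary~\ref{cor:veronese} follows by applying Corollary~\ref{cor:Np} to the finitely many weightings of Example~\ref{ex:veronese}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $b=\dim W_2$ and $z=\dim Z_2\le n-1$. Then $b=O(e^{n-1})$, so $w^{i+n}=i+n+b$ in the stated range. The condition on $j$ is therefore necessary, by Theorem~\ref{thm:vanishing}(2) and the minimality of $W$.

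For the converse, apply Proposition~\ref{prop:construct}, for each $q$, to a component $Y'$ of a general complete intersection of dimension $q$ in $X$. Let $b_q^\pm$ be the number of elements of degree $2$ in $G^\pm$. Then
\[
b_q^+=O(e^{z-n+q-1}),\qquad b_q^-=O(e^{z-q}).
\]
The numbers $b$, $|G^+|$, and $|G^-|$ are all $O(e^{n-1})$. So if $C$ is large and $b_q^+\le k\le b-b_q^-$, we can choose the set $G$ of size $i+q$ to have exactly $k$ elements of degree $2$. This gives $\beta_{i,i+q+k}\ne0$.

If $z\le0$, then every $b_q^\pm$ is zero, and the intervals $[q,q+b]$ cover $[1,n+b]$. If $z\ge1$, then $b_1^+=b_n^-=0$, while $b_1^-$ and $b_n^+$ are $O(e^{z-1})$. Since $b\ge(e/2n)^z$ by \eqref{eqn:counts}, the intervals $[1,1+b-b_1^-]$ and $[n+b_n^+,n+b]$ cover $[1,n+b]$ for $e\gg0$.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{The transitional ranges}
Theorem~\ref{thm:main} locates the $q^{\rm th}$ change of regime only up to a constant factor. For Veronese embeddings of $\PP^n$ and $\PP(1^n,2)$, exact values are conjectured in \cite{EL12} and \cite{Mar25}.

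\begin{question}
Let $1\le q<n$, and let $i_q(e)$ be the least $i$ with $t_i>w^{i+q}$. Does $i_q(e)/e^q$ converge? If so, does the limit depend only on a formal neighborhood of $Z_{d_q}$?
\end{question}

\subsection{The interior of the Betti table}
When weights larger than $2$ occur, a column can have gaps, as the weighted rational curves of \cite{DS25} show.

\begin{question}
For $Ce^{n-1}\le i\le\dim W-Ce^{n-1}$, is $\beta_{i,j}\ne0$ whenever $j$ is the sum of the degrees of $i+q$ distinct variables for some $1\le q\le n$? Which other degrees occur?
\end{question}

\subsection{Effective bounds}
The threshold for $e$ in Proposition~\ref{prop:key} is governed by the regularity of the finitely many modules $\cQ^k$.

\begin{question}
For a line bundle of adjoint type on a smooth stack in characteristic zero, can the threshold for the weighted $N_p$-condition be bounded in terms of $p$, the dimension, and the orders of the stabilizers, as in \cite{EL93}?
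\end{question}

\end{document}
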